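\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\KG}{KG}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hrho}{\widehat{\rho}}

\begin{document}

\title{The containment problem for cover ideals and multicolorings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the cover ideal of a finite simple graph $G$. We prove that if $J^r$ contains a monomial, then it contains every polynomial that vanishes to at least the same order as that monomial along each component of $V(J)$. This gives a necessary and sufficient coloring condition for each containment $J^{(s)} \subseteq J^r$, and an exact formula for the resurgence of $J$. It also shows that $J^r : J^{(2r-2)}$ is a radical ideal whose associated primes are precisely the critically $(r+1)$-chromatic induced subgraphs of $G$. Finally, we determine all pairs of numbers that occur as the asymptotic resurgence and the resurgence of a cover ideal.
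\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

A landmark theorem of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite{HH} says that a radical ideal $I$ of big height $h$ in a polynomial ring satisfies $I^{(hr)} \subseteq I^r$ for all $r$. The {\bf containment problem} asks for all pairs $(s,r)$ such that $I^{(s)} \subseteq I^r$. Two numbers summarize the answer. They are the {\bf resurgence} of Bocci and Harbourne \cite{BH} and the {\bf asymptotic resurgence} of Guardo, Harbourne and Van Tuyl \cite{GHVT}:
\[
\rho(I) = \sup\Big\{\frac sr ~\Big|~ I^{(s)} \not\subseteq I^r\Big\}, \qquad
\hrho(I) = \sup\Big\{\frac sr ~\Big|~ I^{(st)} \not\subseteq I^{rt} \text{ for all } t \gg 0\Big\}.
\]
For a square-free monomial ideal, $\hrho(I)$ can be read from the Newton polyhedron \cite{DFMS}. The resurgence depends on the ordinary powers themselves and not only on their integral closures, and its exact value is known only for special families.

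The aim of this paper is to answer the containment problem, in terms of graph colorings, for all unmixed square-free monomial ideals of height two. These are the cover ideals of graphs. Francisco, H\`a and Van Tuyl \cite{FHVT1} discovered that the difference between the second symbolic and ordinary powers of a cover ideal comes from the induced odd cycles of the graph. We find the corresponding statement for every symbolic power and every ordinary power.

To state the results, let $G$ be a finite simple graph with vertex set $V_G = \{x_1,\ldots,x_n\}$ and nonempty edge set $E_G$, and let $R = k[x_1,\ldots,x_n]$ for a field $k$. The {\bf cover ideal} of $G$ is
\[J = J(G) = \bigcap_{x_ix_j \in E_G} (x_i,x_j).\]
The powers of $J$ usually have many embedded primes. Our first theorem says that the orders of vanishing along the minimal primes nevertheless decide which monomials lie in $J^r$.

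\begin{theorem}[Theorem \ref{exchange}] \label{intro1}
If $x_1^{a_1}\cdots x_n^{a_n} \in J^r$, then
\[\bigcap_{x_ix_j \in E_G} (x_i,x_j)^{a_i+a_j} \subseteq J^r.\]
\end{theorem}

Write $\chi_q(G)$ for the least number of colors needed to give each vertex $q$ colors, with adjacent vertices sharing none. Thus $\chi_1(G)$ is the chromatic number $\chi(G)$, and $\chi_q(G)/q$ tends to the fractional chromatic number $\chi_f(G)$. Theorem \ref{intro1} has the following consequences.

\begin{theorem}[Corollaries \ref{critical} and \ref{containment}, Theorem \ref{resurgence}] \label{intro2}
Let $J = J(G)$.
\begin{enumerate}
\item[(a)] For $r \geq 1$, the ideal $J^r : J^{(2r-2)}$ is radical. Its associated primes are the ideals $(x_i ~|~ x_i \in W)$ for which the induced graph on $W$ is critically $(r+1)$-chromatic.
\item[(b)] For $r \geq q \geq 1$, we have $J^{(2r-2q)} \subseteq J^r$ if and only if $\chi_q(G) \leq r$.
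\item[(c)] The resurgence of $J$ is
\[\rho(J) = \sup_{q \geq 1} \Big( 2 - \frac{2q}{\chi_q(G)-1} \Big).\]
\end{enumerate}
\end{theorem}

\noindent
Corollary \ref{containment} also gives an exact criterion for the odd symbolic powers.

Several parts of this picture were known. For $r=2$, the primes in (a) are the odd cycles found in \cite{FHVT1}. For larger $r$, critical subgraphs give associated primes of $R/J^r$, but other associated primes occur as well \cite{FHVT2}; the colon ideal in (a) removes exactly those. It was also shown in \cite{FHVT2} that $\chi_q(G) \leq r$ if and only if the single monomial $(x_1\cdots x_n)^{r-q}$ lies in $J^r$. This is the ``only if'' half of (b), and the new point is that this monomial controls the entire symbolic power. Jayanthan, Kumar and Mukundan \cite{JKM} proved that
\[2 - 2/\omega(G) \leq \hrho(J) \leq \rho(J) \leq 2 - 2/\chi(G),\]
where $\omega(G)$ is the clique number, and they computed the resurgence for several classes of graphs, including perfect graphs and odd cycles. The formula $\hrho(J) = 2 - 2/\chi_f(G)$ follows by combining \cite{Betal}, \cite{DFMS} and Villarreal's duality theorem \cite{V}. We recover it along with (c).

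The proof of Theorem \ref{intro1} is a recoloring argument in which some vertices give up their largest labels, while their neighbors acquire their largest missing labels. A rule of this kind appears in Stahl's homomorphisms between Kneser graphs \cite{S}. We let the number of labels that move vary from vertex to vertex.

The resurgence can exceed the asymptotic resurgence \cite{DD}, and the difference can be large if the height is allowed to grow \cite{BHJT}. With the formula in (c) we can say exactly how the two numbers are related in height two.

\begin{theorem}[Theorems \ref{pairs} and \ref{heights}] \label{intro3}
\mbox{}
\begin{enumerate}
\item[(a)] A pair $(\alpha,\beta)$ equals $(\hrho(J),\rho(J))$ for some cover ideal $J$ if and only if either $\alpha = \beta = 1$, or $\alpha$ and $\beta$ are rational and $1 < \alpha \leq \beta < 2$.
\item[(b)] Let $h \geq 2$ be a power of two, and let $\varepsilon > 0$. There is an unmixed square-free monomial ideal $I$ of height $h$ with $\hrho(I) < 1+\varepsilon$ and $\rho(I) > h-\varepsilon$.
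\end{enumerate}
\end{theorem}

\noindent
Since $1 \leq \hrho(I) \leq \rho(I) \leq h$ always holds, the gap in (b) is as large as possible.

We point out two limits of these results. They identify containments with coloring problems but do not make them easy to decide, and in fact the problem is NP-complete (Remark \ref{complexity}). Also, Theorem \ref{intro1} has no direct analogue in height three (Remark \ref{heightthree}), and we do not solve the containment problem in larger heights.

The paper is organized as follows. Section~\ref{s.prelims} contains the facts about covers and multicolorings that we need. In Section~\ref{s.containment} we prove Theorem \ref{intro1} and apply it to colon ideals and containments. Section~\ref{s.resurgence} treats the resurgence.

\section{Covers and multicolorings} \label{s.prelims}

We keep the notation of the introduction. We write $[r] = \{1,\ldots,r\}$, and $x^a = x_1^{a_1}\cdots x_n^{a_n}$ for $a \in \N^n$. For $W \subseteq V_G$, let $G_W$ be the induced subgraph on $W$, let $x_W$ be the product of the variables in $W$, and let $P_W$ be the prime ideal that they generate. Set $m = x_1\cdots x_n$.

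A set of vertices is a {\bf vertex cover} if it meets every edge, and it is {\bf independent} if it contains no edge. The ideal $J$ is generated by the monomials $x_W$ for which $W$ is a vertex cover. The {\bf symbolic powers} of $J$ are
\[J^{(s)} = \bigcap_{x_ix_j \in E_G} (x_i,x_j)^s.\]
Hence $x^a \in J^{(s)}$ if and only if $a_i + a_j \geq s$ for every edge $x_ix_j$. In particular, $J^{(0)} = R$.

\begin{definition}
Let $d \in \Z^n$. An {\bf $r$-coloring with demand $d$} is a family of sets $C_1,\ldots,C_n \subseteq [r]$ such that $|C_i| \geq d_i$ for all $i$, and $C_i \cap C_j = \emptyset$ for every edge $x_ix_j$. For $q \geq 0$, the {\bf $q$-fold chromatic number} $\chi_q(G)$ is the least $r \geq 0$ for which there is an $r$-coloring with demand $(q,\ldots,q)$.
\end{definition}

The following description of the ordinary powers is standard; compare \cite{FHVT2}.

\begin{lemma} \label{membership}
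For $a \in \N^n$ and $r \geq 1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $x^a \in J^r$.
\item[(b)] There are sets $A_1,\ldots,A_n \subseteq [r]$ such that $|A_i| \leq a_i$ for all $i$, and $A_i \cup A_j = [r]$ for every edge $x_ix_j$.
\item[(c)] $G$ has an $r$-coloring with demand $(r-a_1,\ldots,r-a_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) says that there are vertex covers $W_1,\ldots,W_r$ with each $x_i$ in at most $a_i$ of them. Setting $A_i = \{t ~|~ x_i \in W_t\}$ turns this into (b), and setting $C_i = [r] \setminus A_i$ turns (b) into (c).
\end{proof}

The sequence $\chi_q(G)$ is nondecreasing and subadditive. We use the standard facts that
\[\chi_f(G) = \lim_{q \to \infty} \frac{\chi_q(G)}{q} = \inf_{q \geq 1} \frac{\chi_q(G)}{q},\]
and that the infimum is attained, say at $q_0$; see \cite[Chapter 3]{SU}. In particular, $\chi_f(G)$ is rational. Rounding $q$ up to a multiple of $q_0$ shows that there is a constant $c = c(G)$ with
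\begin{equation} \label{linear}
q\chi_f(G) \leq \chi_q(G) \leq q\chi_f(G) + c \qquad \text{for all } q \geq 0.
\end{equation}
An edge needs $2q$ colors, and a cycle of length $2\ell+1$ needs at least $(2\ell+1)q/\ell$. So $\chi_f(G) \geq 2$, with equality if and only if $G$ is bipartite. In that case $\chi_q(G) = 2q$ for all $q$.

Our examples are built from two families of graphs. Let $t \geq 1$ and $p \geq 2t$. The {\bf Kneser graph} $\KG(p,t)$ has the $t$-element subsets of $[p]$ as its vertices, and two subsets are adjacent if they are disjoint. Clearly $\chi_t(\KG(p,t)) \leq p$, so $\chi_f(\KG(p,t)) \leq p/t$. The second assertion below follows from the first by taking $p = 2t+r$ with $t$ large.

\begin{theorem}[{Lov\'asz \cite{L}}] \label{kneser}
We have $\chi(\KG(p,t)) = p-2t+2$. Consequently, for all $r \geq 1$ and $\varphi > 2$ there is a graph $H$ with $\chi(H) > r$ and $\chi_f(H) < \varphi$.
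\end{theorem}

The {\bf circular clique} $K_{p/t}$ has vertex set $\Z/p\Z$, and $x$ is adjacent to $y$ if $x-y \in \{t,\ldots,p-t\}$. Its properties below are well known, but we include the short proofs.

\begin{lemma} \label{circular}
\mbox{}
\begin{enumerate}
\item[(a)] If $F$ and $F'$ are sets of more than $t$ vertices of $K_{p/t}$, then some vertex of $F$ is adjacent to some vertex of $F'$.
\item[(b)] $\chi_q(K_{p/t}) = \lceil qp/t \rceil$ for all $q \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set of vertices with a neighbor in $F$ is $F + \{t,\ldots,p-t\}$. Adding $\{0,1\}$ to a nonempty proper subset of $\Z/p\Z$ strictly enlarges it. So this set has at least $\min(p,|F|+p-2t) > p-t$ elements, and it meets $F'$.

(b) By (a) with $F = F'$, each color is used on at most $t$ vertices. Hence at least $r = \lceil qp/t \rceil$ colors are needed. Conversely, give the vertex $x \in \{0,\ldots,p-1\}$ the colors $\lfloor xr/p \rfloor + 1, \ldots, \lfloor xr/p \rfloor + q$, read modulo $r$. If $x < y$ are adjacent, then
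\[q \leq \lfloor tr/p \rfloor \leq \lfloor yr/p \rfloor - \lfloor xr/p \rfloor \leq \lceil (p-t)r/p \rceil \leq r-q,\]
so $x$ and $y$ share no color.
\end{proof}

In the {\bf product} $H \times K$ of two graphs, the vertices are pairs, and two pairs are adjacent if they are adjacent in both coordinates. A coloring of either factor pulls back to the product, so $\chi_q(H \times K) \leq \min(\chi_q(H),\chi_q(K))$. We need a bound in the other direction.

\begin{lemma} \label{product}
If $r < \chi(H)$ and $r < qp/t$, then $r < \chi_q(H \times K_{p/t})$.
\end{lemma}

\begin{proof}
Suppose that the product has an $r$-coloring with demand $(q,\ldots,q)$. For each vertex $v$ of $H$, the $p$ vertices $(v,x)$ carry at least $qp > rt$ colors, counted with multiplicity. So some color $c(v)$ appears on more than $t$ of them. As $r < \chi(H)$, there is an edge $vw$ of $H$ with $c(v) = c(w)$. By Lemma \ref{circular}(a), there are adjacent $x$ and $y$ such that both $(v,x)$ and $(w,y)$ have this color. These two vertices are adjacent, a contradiction.
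\end{proof}

\section{Containments and associated primes} \label{s.containment}

We begin with the theorem on which the rest of the paper depends. Since the intersection in Theorem \ref{intro1} is a monomial ideal, that theorem is equivalent to the following statement.

\begin{theorem} \label{exchange}
Let $a,b \in \N^n$ satisfy $b_i + b_j \geq a_i + a_j$ for every edge $x_ix_j$ of $G$. If $x^a \in J^r$, then $x^b \in J^r$.
\end{theorem}

\begin{proof}
Choose sets $A_1,\ldots,A_n$ for $x^a$ as in Lemma \ref{membership}(b), and put $c_i = b_i - |A_i|$. Then $c_i \geq -|A_i|$ for all $i$, and $c_i + c_j \geq 0$ for every edge $x_ix_j$. Define $B_i \subseteq [r]$ as follows.
\begin{enumerate}
\item If $c_i < 0$, then $B_i$ is obtained from $A_i$ by deleting its $|c_i|$ largest elements.
\item If $c_i \geq 0$, then $B_i$ is obtained from $A_i$ by adding the $c_i$ largest elements of $[r] \setminus A_i$, or all of its elements if there are fewer than $c_i$.
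\end{enumerate}
In both cases $|B_i| \leq b_i$. By Lemma \ref{membership}, it remains to show that $B_i \cup B_j = [r]$ for every edge $x_ix_j$.

If $c_i,c_j \geq 0$, then $B_i \cup B_j \supseteq A_i \cup A_j = [r]$. Otherwise we may assume that $c_i = -p < 0$. Then $c_j \geq p$, and so $B_j \supseteq A_j$. Suppose that $t \in [r]$ lies in neither $B_i$ nor $B_j$. Then
\[t \in [r] \setminus A_j \subseteq A_i.\]
Since $t$ was deleted from $A_i$, fewer than $p$ elements of $A_i$ are larger than $t$. Therefore fewer than $p$ elements of $[r] \setminus A_j$ are larger than $t$. As $c_j \geq p$, the element $t$ was added to $A_j$. Thus $t \in B_j$, a contradiction.
\end{proof}

\begin{remark} \label{heightthree}
The analogous statement fails in height three. Let
\[I = (x_1,x_2,y) \cap (x_1,x_3,y) \cap (x_2,x_3,y) = (y,x_1x_2,x_1x_3,x_2x_3).\]
Both $y^2$ and $x_1x_2x_3$ vanish to order two along each component of $V(I)$. The first lies in $I^2$, and the second does not.
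\end{remark}

Theorem \ref{exchange} lets us replace a symbolic power by a much smaller ideal when comparing it with ordinary powers.

\begin{theorem} \label{colon}
For all $r \geq 1$ and $\ell \geq 0$,
\[J^r : J^{(2\ell)} = J^r : m^\ell \qquad \text{and} \qquad J^r : J^{(2\ell+1)} = J^r : m^\ell J.\]
\end{theorem}

\begin{proof}
We have $m^\ell \in J^{(2\ell)}$ and $m^\ell J \subseteq J^{(2\ell+1)}$, so in each equation the left side is contained in the right side. All these ideals are monomial, so it suffices to check the reverse inclusions on monomials.

Suppose that $x^c m^\ell \in J^r$, and let $x^a \in J^{(2\ell)}$. For every edge $x_ix_j$,
\[(c_i + a_i) + (c_j + a_j) \geq (c_i + \ell) + (c_j + \ell).\]
Hence $x^cx^a \in J^r$ by Theorem \ref{exchange}.

Now suppose that $x^c m^\ell J \subseteq J^r$, and let $x^a \in J^{(2\ell+1)}$. The set $W = \{x_i ~|~ a_i \geq \ell+1\}$ is a vertex cover, so $x^c m^\ell x_W \in J^r$. Write $m^\ell x_W = x^e$, and consider an edge $x_ix_j$. If both ends lie in $W$, then $a_i + a_j \geq 2\ell+2 = e_i + e_j$. If exactly one end lies in $W$, then $a_i + a_j \geq 2\ell+1 = e_i + e_j$. So Theorem \ref{exchange} again gives $x^cx^a \in J^r$.
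\end{proof}

A graph is {\bf critically $(r+1)$-chromatic} if its chromatic number is $r+1$ and each of its proper induced subgraphs is $r$-colorable.

\begin{corollary} \label{critical}
For every $r \geq 1$,
\[J^r : J^{(2r-2)} = \bigcap_W P_W,\]
where $W$ runs over the sets for which $G_W$ is critically $(r+1)$-chromatic. The intersection is irredundant, and it is understood to be $R$ if there is no such set.
\end{corollary}

\begin{proof}
By Theorem \ref{colon}, a monomial $x^c$ lies in the left side if and only if $x^c m^{r-1} \in J^r$. By Lemma \ref{membership}, this holds if and only if $G$ has an $r$-coloring with demand $(1-c_1,\ldots,1-c_n)$. Equivalently, deleting the vertices that divide $x^c$ leaves an $r$-colorable graph. This happens exactly when these vertices meet every set $W$ in the statement, that is, when $x^c \in \bigcap P_W$. No such $W$ contains another, so the intersection is irredundant.
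\end{proof}

\begin{remark}
The critically $3$-chromatic graphs are the odd cycles, so $J^2 : J^{(2)}$ is the intersection of the embedded primes of $J^2$ found in \cite{FHVT1}. Sturmfels and Sullivant \cite{SS} showed that the $r$-th secant ideal of the edge ideal of $G$ is generated by the monomials $x_W$ for which $G_W$ is not $r$-colorable. Thus $J^r : J^{(2r-2)}$ is the Alexander dual of that secant ideal for every $r$.
\end{remark}

Recall that $G$ is {\bf perfect} if $\chi(G_W) = \omega(G_W)$ for all $W$. The next criterion does not rely on the Strong Perfect Graph Theorem.

\begin{corollary}
The graph $G$ is perfect if and only if, for every $r \geq 1$, all associated primes of $R/(J^r : J^{(2r-2)})$ have height $r+1$.
\end{corollary}

\begin{proof}
A critically $(r+1)$-chromatic graph has exactly $r+1$ vertices if and only if it is complete. A graph is perfect if and only if all of its critical induced subgraphs are complete. Now apply Corollary \ref{critical}.
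\end{proof}

We can now describe all containments.

\begin{corollary} \label{containment}
Let $r \geq 1$ and $s \geq 0$, and put $q = r - \lfloor s/2 \rfloor$. If $q \leq 0$, then $J^{(s)} \subseteq J^r$. If $q \geq 1$, then the following hold.
\begin{enumerate}
\item[(a)] For $s$ even, $J^{(s)} \subseteq J^r$ if and only if $\chi_q(G) \leq r$.
\item[(b)] For $s$ odd, $J^{(s)} \subseteq J^r$ if and only if, for every independent set $A$, the graph $G$ has an $r$-coloring with demand $q$ on $A$ and demand $q-1$ elsewhere. In particular, the containment holds if $\chi_{q-1}(G) \leq r-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{colon}, the containment is equivalent to $m^{r-q} \in J^r$ when $s$ is even, and to $m^{r-q}J \subseteq J^r$ when $s$ is odd. Both hold if $q \leq 0$, because $m \in J$. For $q \geq 1$, apply Lemma \ref{membership} to $m^{r-q}$, respectively to the monomials $m^{r-q}x_W$, where $W$ is the complement of an independent set $A$. For the last sentence of (b), start from an $(r-1)$-coloring with demand $(q-1,\ldots,q-1)$ and give the color $r$ to every vertex of $A$.
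\end{proof}

\begin{remark} \label{complexity}
The inequality $\chi_q(G) \leq r$ says that there is a graph homomorphism from $G$ to $\KG(r,q)$. If $r \geq 2q+1$, then $\KG(r,q)$ is not bipartite. By the theorem of Hell and Ne\v{s}et\v{r}il \cite{HN}, for each such fixed pair $(r,q)$ it is NP-complete to decide whether a given graph $G$ satisfies $J(G)^{(2r-2q)} \subseteq J(G)^r$. Corollary \ref{containment} also shows that Stahl's conjecture \cite{S} on the numbers $\chi_q$ of Kneser graphs is equivalent to a list of containments and noncontainments for their cover ideals.
\end{remark}

\section{Resurgence of cover ideals} \label{s.resurgence}

In this section we first turn Corollary \ref{containment} into a formula for the resurgence. We then use the formula to find all possible values, and we finish with ideals of larger height.

\subsection{The formula}
Define
\[\sigma(G) = \sup_{q \geq 1} \frac{\chi_q(G)-1}{q}.\]
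The terms tend to $\chi_f(G)$ and are less than $\chi(G)$, so $2 \leq \chi_f(G) \leq \sigma(G) \leq \chi(G)$.

\begin{definition}
A square-free monomial ideal $I$ {\bf admits the slope} $\lambda \geq 1$ if there is a constant $C \geq 0$ such that $I^{(s)} \subseteq I^r$ whenever $s \geq \lambda r + C$.
\end{definition}

If $I$ admits the slope $\lambda$, then $\hrho(I) \leq \lambda$. Indeed, if $s/r > \lambda$, then $st \geq \lambda rt + C$ for all large $t$.

\begin{lemma} \label{slope}
The ideal $J(G)$ admits the slope $\lambda = 2 - 2/\chi_f(G)$.
\end{lemma}

\begin{proof}
Let $c$ be as in \eqref{linear}, and suppose that $s \geq \lambda r + c + 1$. Put $q = r - \lfloor s/2 \rfloor$. Then
\[q \leq r - \frac{s-1}{2} \leq \frac{r}{\chi_f(G)} - \frac c2.\]
If $q \geq 1$, then $\chi_q(G) \leq q\chi_f(G) + c \leq r$, since $\chi_f(G) \geq 2$. So, whatever the sign of $q$, Corollary \ref{containment} gives $J^{(s)} \subseteq J^{(2\lfloor s/2 \rfloor)} \subseteq J^r$.
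\end{proof}

\begin{theorem} \label{resurgence}
For every graph $G$ with an edge,
\[\rho(J(G)) = 2 - \frac{2}{\sigma(G)} \qquad \text{and} \qquad \hrho(J(G)) = 2 - \frac{2}{\chi_f(G)}.\]
\end{theorem}

\begin{proof}
Write $\sigma = \sigma(G)$. Fix $q \geq 1$ and put $r = \chi_q(G) - 1$, so that $r \geq 2q-1 \geq q$. If $r > q$, then $J^{(2r-2q)} \not\subseteq J^r$ by Corollary \ref{containment}(a), and hence $\rho(J) \geq 2 - 2q/r$. This inequality is trivial if $r = q$. Taking the supremum over $q$ gives $\rho(J) \geq 2 - 2/\sigma$.

Conversely, suppose that $J^{(s)} \not\subseteq J^r$, and put $q = r - \lfloor s/2 \rfloor$. Then $q \geq 1$. If $s$ is even, then $r \leq \chi_q(G) - 1 \leq \sigma q$, and so
\[\frac sr = 2 - \frac{2q}{r} \leq 2 - \frac 2\sigma.\]
If $s$ is odd, then $\chi_{q-1}(G) \geq r$ by Corollary \ref{containment}(b). This forces $q \geq 2$, and
\[r \leq \sigma(q-1) + 1 \leq \sigma(q - 1/2)\]
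because $\sigma \geq 2$. Hence $s/r = 2 - (2q-1)/r \leq 2 - 2/\sigma$. This proves the first formula.

Lemma \ref{slope} gives $\hrho(J) \leq 2 - 2/\chi_f(G)$. For the reverse inequality, suppose that $s/r < 2 - 2/\chi_f(G)$, that is, $(r - s/2)\chi_f(G) > r$. Put $q_t = rt - \lceil st/2 \rceil$. For all large $t$ we have $q_t \geq 1$ and $\chi_{q_t}(G) \geq q_t\chi_f(G) > rt$. By Corollary \ref{containment}(a), the ideal $J^{(2\lceil st/2 \rceil)}$ is not contained in $J^{rt}$, and therefore neither is $J^{(st)}$.
\end{proof}

\begin{corollary}
We have $\rho(J(G)) = \hrho(J(G))$ if and only if $\chi_q(G) \leq q\chi_f(G) + 1$ for all $q \geq 1$.
\end{corollary}

\begin{example}
Let $G = \KG(7,2)$, so that $\chi(G) = 5$ and $\chi_2(G) \leq 7$. The graph has $21$ vertices, and its independent sets have at most $6$ elements, so $\chi_f(G) = 7/2$. By subadditivity, $\chi_q(G) - 1 \leq (7q+1)/2 \leq 4q$ for all $q \geq 1$, with equality for $q = 1$. Thus $\sigma(G) = 4$, and
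\[\hrho(J(G)) = 10/7 < 3/2 = \rho(J(G)).\]
\end{example}

\subsection{The possible values}
Apart from rationality and the obvious inequalities, the only relation between the two resurgences comes from bipartite graphs.

\begin{theorem} \label{pairs}
There is a graph $G$ with $\hrho(J(G)) = \alpha$ and $\rho(J(G)) = \beta$ if and only if either $\alpha = \beta = 1$, or $\alpha$ and $\beta$ are rational and $1 < \alpha \leq \beta < 2$.
\end{theorem}

\begin{proof}
If $G$ is bipartite, then $\chi_f(G) = \sigma(G) = 2$, which gives $\alpha = \beta = 1$. Otherwise $2 < \chi_f(G) \leq \sigma(G) < \infty$. The sequence $(\chi_q(G)-1)/q$ tends to $\chi_f(G)$. So its supremum either equals $\chi_f(G)$ or is attained, and in both cases it is rational. Necessity now follows from Theorem \ref{resurgence}.

For sufficiency, let $\varphi$ and $\sigma$ be rational numbers with $2 < \varphi \leq \sigma$. We construct a graph $G$ with $\chi_f(G) = \varphi$ and $\sigma(G) = \sigma$. Write $\sigma = u/v$ with positive integers $u$ and $v$. By Theorem \ref{kneser}, there is a graph $H$ with $\chi(H) > u$ and $\chi_f(H) < \varphi$. Since $\chi_q(H)/q$ tends to $\chi_f(H)$, there is an integer $Q \geq 1$ such that
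\begin{equation} \label{largeq}
\chi_q(H) \leq \sigma q \qquad \text{for all } q > Q.
\end{equation}
Each of the numbers $(\lfloor \sigma q \rfloor + 1)/q$ is strictly larger than $\sigma$. So we can choose positive integers $p$ and $t$ with
\begin{equation} \label{smallq}
\sigma < \frac pt \leq \frac{\lfloor \sigma q \rfloor + 1}{q} \qquad \text{for } 1 \leq q \leq Q.
\end{equation}
Let $G_1 = H \times K_{p/t}$, let $G_2$ be a circular clique with ratio $\varphi$, and let $G$ be the disjoint union of $G_1$ and $G_2$. Then $\chi_q(G) = \max(\chi_q(G_1),\chi_q(G_2))$ for all $q$.

We have $\chi_f(G_1) \leq \chi_f(H) < \varphi$, and $\chi_f(G_2) = \varphi$ by Lemma \ref{circular}(b). Hence $\chi_f(G) = \varphi$.

Next we show that $\chi_q(G) \leq \sigma q + 1$ for all $q \geq 1$. For $G_2$, this holds because $\lceil q\varphi \rceil \leq \sigma q + 1$. For $G_1$ and $q > Q$, it follows from \eqref{largeq}. For $G_1$ and $q \leq Q$, Lemma \ref{circular}(b) and \eqref{smallq} give
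\[\chi_q(G_1) \leq \lceil qp/t \rceil \leq \lfloor \sigma q \rfloor + 1.\]
Thus $\sigma(G) \leq \sigma$. Finally, $u < \chi(H)$ and $u < vp/t$, so Lemma \ref{product} gives $\chi_v(G) \geq u+1$. Therefore $\sigma(G) \geq u/v = \sigma$.
\end{proof}

\subsection{Larger heights}
Let $\cH$ be an {\bf $h$-uniform hypergraph}, that is, a nonempty family of $h$-element sets of variables, called edges. The ideal $J(\cH) = \bigcap_{E \in \cH} P_E$ is unmixed of height $h$. It is generated by the monomials $x_W$ for which $W$ is a {\bf transversal}, meaning that $W$ meets every edge. A monomial lies in $J(\cH)^{(s)}$ if and only if its exponents on each edge have sum at least $s$. We call $\cH$ {\bf $r$-colorable} if its vertices can be colored with $r$ colors so that no edge is monochromatic.

Given a graph $G$, take pairwise disjoint copies $\cH_v$ of $\cH$, one for each $v \in V_G$. Let $G[\cH]$ be the $2h$-uniform hypergraph whose edges are the sets $E \cup E'$ with $E \in \cH_v$, $E' \in \cH_w$ and $vw \in E_G$.

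\begin{lemma} \label{composition}
\mbox{}
\begin{enumerate}
\item[(a)] If neither $G$ nor $\cH$ is $r$-colorable, then $G[\cH]$ is not $r$-colorable.
\item[(b)] If $J(G)$ admits the slope $\lambda$ and $J(\cH)$ admits the slope $\mu$, then $J(G[\cH])$ admits the slope $\lambda\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In any coloring with $r$ colors, each $\cH_v$ has a monochromatic edge. Assign its color to $v$. Two adjacent vertices of $G$ receive the same color, and the union of their two edges is a monochromatic edge of $G[\cH]$.

(b) Let $C$ and $C'$ be the constants for $J(G)$ and $J(\cH)$. Suppose that
\[s \geq \lambda\mu r + \mu(C+2) + 2C',\]
and let $x^a \in J(G[\cH])^{(s)}$. Let $s_v$ be the least sum of the exponents of $x^a$ on an edge of $\cH_v$. Then $s_v + s_w \geq s$ for every $vw \in E_G$. Put
\[r_v = \max\big(0, \lfloor (s_v - C')/\mu \rfloor\big).\]
The part of $x^a$ in the variables of $\cH_v$ lies in $J(\cH_v)^{r_v}$, so it is divisible by a product of $r_v$ transversals of $\cH_v$. For every $vw \in E_G$,
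\[r_v + r_w \geq (s - 2C')/\mu - 2 \geq \lambda r + C.\]
Hence the monomial with exponent vector $(r_v)$ lies in $J(G)^r$. So there are vertex covers $W_1,\ldots,W_r$ of $G$ with each $v$ in at most $r_v$ of them.

For each pair $(i,v)$ with $v \in W_i$, choose one of the $r_v$ transversals of $\cH_v$, using each factor of the product at most once. For fixed $i$, the union of the chosen sets is a transversal of $G[\cH]$. The product of these $r$ transversals divides $x^a$, so $x^a \in J(G[\cH])^r$.
\end{proof}

\begin{theorem} \label{heights}
Let $h = 2^e$ with $e \geq 1$, and let $\varepsilon > 0$. There is an unmixed square-free monomial ideal $I$ of height $h$ with $\hrho(I) < 1+\varepsilon$ and $\rho(I) > h-\varepsilon$.
\end{theorem}

\begin{proof}
Choose $r \geq 2$ with $h/r < \varepsilon$. By Theorem \ref{kneser}, there is a graph $G$ with $\chi(G) > r$ such that $\lambda = 2 - 2/\chi_f(G)$ satisfies $\lambda^e < 1+\varepsilon$. Put $\cH^1 = G$ and $\cH^{i+1} = G[\cH^i]$, and let $I = J(\cH^e)$. This ideal is unmixed of height $h$. By Lemmas \ref{slope} and \ref{composition}(b), it admits the slope $\lambda^e$, and so $\hrho(I) < 1+\varepsilon$.

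Let $M$ be the product of all the variables. Then $M^{r-1} \in I^{(h(r-1))}$. If $M^{r-1} \in I^r$, then there are transversals $W_1,\ldots,W_r$ such that every vertex is absent from at least one of them. Color each vertex with the index of a transversal that omits it. An edge that is monochromatic in color $i$ would miss $W_i$, so $\cH^e$ is $r$-colorable. This contradicts Lemma \ref{composition}(a). Hence $I^{(h(r-1))} \not\subseteq I^r$, and
\[\rho(I) \geq h(r-1)/r > h - \varepsilon. \qedhere\]
\end{proof}

\end{document}
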